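\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\D}{\,\mathrm{d}}

\title[Range of the spherical mean transform via interpolation]{The range of the spherical mean transform in odd dimensions via Hermite interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Agrawal, Ambartsoumian, Krishnan and Singhal characterized, by symmetry relations for certain ordinary differential operators, the spherical means of functions supported in an odd dimensional unit ball. This article gives a short and elementary proof of their theorem, for radial and for general functions. Each symmetry relation says that a two-point Hermite interpolant of the data, taken in the squared radius, has less than maximal degree. Differentiating the interpolant with respect to its nodes produces the preimage. The proof uses no earlier range or inversion theorem, no Bessel functions and no combinatorial identities. The cross product identity behind the original proof is recovered as a corollary.
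\end{abstract}

\maketitle

\section{Introduction}

The spherical mean transform (SMT) records the averages of a function over a family of spheres. We consider the standard geometry of thermoacoustic tomography, where the function is supported in the unit ball of $\Rn$ and the spheres are centered on its boundary. Here the transform is injective and can be inverted explicitly \cite{FPR,Palamodov}. The data are redundant, and the range problem asks for a complete list of the relations that they satisfy.

This problem was solved in the plane by Ambartsoumian and Kuchment \cite{AK}, in odd dimensions by Finch and Rakesh \cite{FR}, and in all dimensions by Agranovsky, Kuchment and Quinto \cite{AKQ}; see also \cite{AFK,AN}. These works rely on the wave or Darboux equation, or on integral transforms of the data evaluated at zeros of Bessel functions. Agrawal, Ambartsoumian, Krishnan and Singhal \cite{AAKS1} found a much more explicit answer in odd dimensions. It compares, for each spherical harmonic, the values of one differential expression at the radii $1-r$ and $1+r$. An even dimensional counterpart is given in \cite{AAKS3}. (The subject is also treated in the recent work \cite{Unified}, whose text was not available to us for comparison.)

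The proof in \cite{AAKS1} is long. Necessity comes from the Fa\`a di Bruno formula and an induction involving binomial sums. Sufficiency is reduced to the range theorem of \cite{AKQ} through a cross product identity for Bessel functions, which is proved by evaluating multiple sums as contour integrals. In \cite{AAKS2} the same authors showed directly that their conditions are equivalent to the vanishing of a backprojection, a range condition from \cite{FR}. This yields a second proof, the shortest previous one that we know. It still leaves the existence of a preimage to an earlier range theorem, which Finch and Rakesh obtained from a boundary value problem for the wave equation.

Here we construct the preimage directly. Beyond calculus and linear algebra, we use only the completeness of spherical harmonics and the formulas of Funk--Hecke and Rodrigues. The step that we believe to be new is the interpolation argument of Section \ref{sec:suff}. It is a two-point analog of the familiar proof of Taylor's formula in which the Taylor polynomial is differentiated with respect to its base point.

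The supporting formulas are known, and we prove what we need of each. Lemma \ref{lem:hermite} is the classical two-point formula of Hermite \cite{Hermite}, also named after Obreshkov, written in the squared radius. In the present context it was derived in \cite{AAKS2}, which also contains the computation of Lemma \ref{lem:FH}. Lemma \ref{lem:forward} appears in \cite{AAKS1}, where it is based on \cite{Salman}. Finally, the expression \eqref{eq:f} is a special case of Palamodov's reconstruction formula \cite[Theorem 3.1]{Palamodov}. We use it only as a definition.

Section \ref{sec:main} contains the statements. Section \ref{sec:prelim} fixes the notation and proves the three lemmas just mentioned. The theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:further} closes with some remarks.

\subsection{Main results}\label{sec:main}
Throughout, $n=2k+3$ with an integer $k\geq0$, $\Bb$ is the open unit ball of $\Rn$, and $\omega_n$ is the area of $\Sn$. The transform $\Rc:C_c^\infty(\Bb)\to C_c^\infty(\Sn\times(0,2))$ is
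\[
\Rc f(p,t)=\frac1{\omega_n}\int_{\Sn}f(p+t\theta)\D S(\theta).
\]
Compactly supported functions are always extended by zero. For an integer $N\geq0$, put
\[
\Lc_N=\sum_{i=0}^N\frac{(N+i)!}{(N-i)!\,i!\,2^i}\,(1-t)^{N-i}D^{N-i},
\qquad D=\frac1t\frac{\mathrm d}{\mathrm dt}.
\]
The two theorems below are \cite[Theorems 1.1 and 1.4]{AAKS1}.

\begin{theorem}[Radial case]\label{thm:radial}
Let $g\in C_c^\infty((0,2))$ and $h=t^{n-2}g$. There is a radial $f\in C_c^\infty(\Bb)$ with $\Rc f=g$ if and only if
\begin{equation}\label{eq:RC}
[\Lc_kh](1-r)=[\Lc_kh](1+r),\qquad 0\leq r\leq1.
\end{equation}
\end{theorem}

For each $m\geq0$, let $\{Y_{m,l}\}_l$ be an orthonormal basis of the spherical harmonics of degree $m$. For functions $f$ on $\Bb$ and $h$ on $\Sn\times(0,2)$, write
\[
f_{m,l}(r)=\int_{\Sn}f(r\theta)\overline{Y_{m,l}(\theta)}\D S(\theta),\qquad
h_{m,l}(t)=\int_{\Sn}h(p,t)\overline{Y_{m,l}(p)}\D S(p).
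\]

\begin{theorem}[General case]\label{thm:general}
Let $g\in C_c^\infty(\Sn\times(0,2))$ and $h=t^{n-2}g$. There is an $f\in C_c^\infty(\Bb)$ with $\Rc f=g$ if and only if, for every $(m,l)$, some $\phi_{m,l}\in C_c^\infty((0,2))$ satisfies
\begin{equation}\label{eq:GRC}
h_{m,l}=D^m\phi_{m,l}\quad\text{and}\quad
[\Lc_{m+k}\phi_{m,l}](1-r)=[\Lc_{m+k}\phi_{m,l}](1+r),\quad 0\leq r\leq1.
\end{equation}
\end{theorem}

The proof shows that in both theorems one may take
\begin{equation}\label{eq:f}
f(x)=\frac{(-1)^{k+1}\omega_n}{2(2\pi)^{n-1}}\,(1-|x|^2)\int_{\Sn}[D^{n-1}h](p,|x-p|)\D S(p),\qquad x\in\Bb.
\end{equation}

The cross product identity of \cite{AAKS1} now becomes a consequence of the range characterization. Let $j_{k+1/2}$ and $y_{k+1/2}$ be the normalized Bessel functions of the first and second kind. Both solve $w''+(n-1)w'/t+w=0$, and $j_{k+1/2}$ is the solution that is regular at $0$ and equals $1$ there.

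\begin{corollary}\label{cor:cross}
If $h\in C_c^\infty((0,2))$ satisfies \eqref{eq:RC}, then for all $\lambda>0$,
\[
y_{k+\frac12}(\lambda)\int_0^2j_{k+\frac12}(\lambda t)h(t)\,t\D t
=j_{k+\frac12}(\lambda)\int_0^2y_{k+\frac12}(\lambda t)h(t)\,t\D t.
\]
\end{corollary}

\section{Notation and Preliminaries}\label{sec:prelim}

The operator $D$ always acts in $t$. In the variable $s=t^2/2$ it is $\mathrm d/\mathrm ds$, and $t\D t=\mathrm ds$. We write $\Pi_d$ for the space of functions of $t$ that are polynomials in $s$ of degree at most $d$. The failure of the symmetry relation is measured by
\[
\Ac_N\phi(r)=[\Lc_N\phi](1+r)-[\Lc_N\phi](1-r),\qquad 0<r<1.
\]
The values $r=0,1$ can be ignored, since there the symmetry is automatic for $\phi\in C_c^\infty((0,2))$.

\subsection{Hermite's two-point formula}
Define
\[
q(t,r)=\tfrac18\big((1+r)^2-t^2\big)\big(t^2-(1-r)^2\big),\qquad K_N(t,r)=\frac{q(t,r)^N}{N!}.
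\]
Fix $0<r<1$. The function $K_N(\cdot,r)$ is positive on $(1-r,1+r)$. Up to a constant factor, it is the only element of $\Pi_{2N}$ that vanishes to order $N$ at both endpoints. If $t_0=1\pm r$ and $\sigma=(t^2-t_0^2)/2$, then $q=\sigma(1-t_0-\sigma/2)$. Expanding $q^N$ in powers of $\sigma$ by the binomial theorem, we read off
\begin{equation}\label{eq:jets}
\begin{aligned}
D^jK_N(t_0,r)&=0, &&0\leq j<N,\\
D^{N+i}K_N(t_0,r)&=(-1)^i\frac{(N+i)!}{(N-i)!\,i!\,2^i}(1-t_0)^{N-i}, &&0\leq i\leq N.
\end{aligned}
\end{equation}
Up to sign, these are the coefficients of $\Lc_N$.

\begin{lemma}\label{lem:hermite}
Let $0<r<1$. For every $\phi\in C^\infty((0,2))$,
\begin{equation}\label{eq:hermite}
\Ac_N\phi(r)=(-1)^N\int_{1-r}^{1+r}K_N(t,r)\,D^{2N+1}\phi(t)\,t\D t.
\end{equation}
In particular, $P\in\Pi_{2N+1}$ satisfies $\Ac_NP(r)=0$ if and only if $P\in\Pi_{2N}$.
\end{lemma}

\begin{proof}
Since $D^{2N+1}K_N=0$, we have the telescoping identity
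\[
K_N\,D^{2N+1}\phi=D\sum_{j=0}^{2N}(-1)^jD^jK_N\;D^{2N-j}\phi.
\]
By \eqref{eq:jets}, the sum equals $(-1)^N\Lc_N\phi$ at $t=1\pm r$. This gives \eqref{eq:hermite}. The last assertion follows because $D^{2N+1}P$ is constant and $K_N>0$ inside the interval of integration.
\end{proof}

\subsection{SMT and spherical harmonics}
Let $Y$ be a spherical harmonic of degree $m$, and let $N=m+k$. The Funk--Hecke theorem, with the Gegenbauer polynomial expressed by the Rodrigues formula (see \cite{Muller} for both), states that for $F\in C([-1,1])$ and $\theta\in\Sn$,
\begin{equation}\label{eq:FH}
\int_{\Sn}F(\theta\cdot p)Y(p)\D S(p)
=\frac{(-1)^m\,2\pi^{k+1}}{2^mN!}\,Y(\theta)\int_{-1}^1F(z)\,\frac{\mathrm d^m}{\mathrm dz^m}(1-z^2)^N\D z.
\end{equation}

\begin{lemma}\label{lem:FH}
For $\psi\in C^\infty((0,2))$, $0<r<1$ and $\theta\in\Sn$,
\[
\int_{\Sn}\psi(|r\theta-p|)Y(p)\D S(p)
=(-1)^m(2\pi)^{k+1}r^{m-2N-1}\,Y(\theta)\int_{1-r}^{1+r}K_N(t,r)\,D^m\psi(t)\,t\D t.
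\]
\end{lemma}

\begin{proof}
In \eqref{eq:FH} take $F(z)=\psi(t)$, where $t^2=1+r^2-2rz$, and integrate by parts $m$ times. There are no boundary terms, as $N\geq m$. Now change the variable to $t$, using $\mathrm d/\mathrm dz=-rD$, $1-z^2=2q/r^2$ and $|\mathrm dz|=t\D t/r$.
\end{proof}

Let $\Vc$ be the space of smooth functions on $(0,1)$ that vanish near $1$. No condition is imposed at $0$. For $v\in\Vc$, set
\[
T_Nv(t)=\int_{|1-t|}^1K_N(t,u)\,v(u)\,u\D u,\qquad t\in(0,2)\setminus\{1\}.
\]

\begin{lemma}\label{lem:forward}
Let $f\in C_c^\infty(\Bb)$, $N=m+k$, and $v(r)=\gamma\,r^{-m}f_{m,l}(r)$, where $\gamma=(2\pi)^{k+1}/\omega_n$. Then $T_Nv$ extends to a function in $C_c^\infty((0,2))$, and
\[
t^{n-2}(\Rc f)_{m,l}=D^mT_Nv.
\]
\end{lemma}

\begin{proof}
Polynomials of degree less than $m$ are orthogonal to $Y_{m,l}$ on $\Sn$, so Taylor's formula for $f$ at the origin shows that $v$ is bounded. Hence $T_Nv$ extends continuously to $t=1$. It has compact support in $(0,2)$ because $v\in\Vc$.

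Put $h=t^{n-2}\Rc f$. For $\psi\in C^\infty((0,2))$, polar coordinates centered at $p$ give
\begin{equation}\label{eq:polar}
\omega_n\int_0^2h(p,t)\psi(t)\,t\D t=\int_{\Bb}f(x)\psi(|x-p|)\D x.
\end{equation}
Integrate against $\overline{Y_{m,l}(p)}$, write $x=r\theta$, and apply Lemma \ref{lem:FH}. Since $r^{n-1}r^{m-2N-1}=r^{1-m}$, we get
\begin{align*}
\int_0^2h_{m,l}\,\psi\,t\D t
&=(-1)^m\int_0^1\Big(\int_{1-r}^{1+r}K_N(t,r)D^m\psi(t)\,t\D t\Big)v(r)\,r\D r\\
&=(-1)^m\int_0^2T_Nv\;D^m\psi\;t\D t.
\end{align*}
Thus the $m$-th distributional derivative in $s$ of the continuous function $T_Nv$ is the smooth function $h_{m,l}$. It follows that $T_Nv$ is smooth and $D^mT_Nv=h_{m,l}$.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\subsection{Range characterization in the radial variable}
By Lemma \ref{lem:forward}, the main task is to find the range of $T_N$.

\begin{proposition}\label{prop:key}
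Let $N\geq0$ and $\phi\in C_c^\infty((0,2))$. Then $\Ac_N\phi\equiv0$ if and only if $\phi=T_Nv$ on $(0,2)\setminus\{1\}$ for some $v\in\Vc$. In that case
\begin{equation}\label{eq:v}
v(r)=-\frac{1-r^2}{2r^{2N+1}}\,\Ac_N(D\phi)(r),\qquad 0<r<1.
\end{equation}
\end{proposition}

The case $N=0$, which corresponds to radial functions in $\mathbb R^3$, suggests the proof. There the condition says that a single constant $P_r$ agrees with $\phi$ at both points $1\pm r$, and $v(r)=-r^{-1}\partial_rP_r$ solves $T_0v=\phi$. In general, the constant is replaced by an element of $\Pi_{2N}$.

\subsubsection{Proof of necessity in Proposition \ref{prop:key}}
Let $\phi=T_Nv$ and $t\neq1$. By \eqref{eq:jets}, the lower limit of integration contributes nothing to the first $N$ derivatives of $\phi$. For the next derivative we use $D^NK_N(t,u)=(1-t)^N$ at $u=|1-t|$. Thus
\begin{align*}
D^j\phi(t)&=\int_{|1-t|}^1D^jK_N(t,u)\,v(u)\,u\D u,\qquad 0\leq j\leq N,\\
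D^{N+1}\phi(t)&=\int_{|1-t|}^1D^{N+1}K_N(t,u)\,v(u)\,u\D u+\frac{(1-t)^{N+1}}{t}\,v(|1-t|).
\end{align*}
At both points $t=1\pm r$ the integrals run over $[r,1]$. Moreover, $K_N(\cdot,u)$ and $DK_N(\cdot,u)$ lie in $\Pi_{2N}$, so $\Ac_N$ annihilates them by Lemma \ref{lem:hermite}. The integrals therefore cancel in $\Ac_N\phi(r)$ and in $\Ac_N(D\phi)(r)$. As the leading term of $\Lc_N$ is $(1-t)^ND^N$, what remains is
\[
\Ac_N\phi(r)=0,\qquad
\Ac_N(D\phi)(r)=v(r)\left[\frac{(1-t)^{2N+1}}{t}\right]_{t=1-r}^{t=1+r}=-\frac{2r^{2N+1}}{1-r^2}\,v(r).
\]
This proves the symmetry relation and \eqref{eq:v}. \qed

\subsubsection{Proof of sufficiency in Proposition \ref{prop:key}}\label{sec:suff}
Suppose that $\Ac_N\phi\equiv0$. For $0<r<1$, let $P_r\in\Pi_{2N+1}$ be the Hermite interpolant defined by
\begin{equation}\label{eq:interp}
D^jP_r(1\pm r)=D^j\phi(1\pm r),\qquad 0\leq j\leq N.
\end{equation}
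This square linear system is invertible, because a nonzero polynomial in $s$ of degree at most $2N+1$ cannot have two zeros of order $N+1$. Hence the coefficients of $P_r$ are smooth in $r$, and they vanish for $r$ near $1$.

Since $\Lc_N$ has order $N$, \eqref{eq:interp} gives $\Ac_NP_r(r)=\Ac_N\phi(r)=0$. By Lemma \ref{lem:hermite}, $P_r\in\Pi_{2N}$ for every $r$, and so $\dot P_r:=\partial_rP_r\in\Pi_{2N}$. Differentiating \eqref{eq:interp} in $r$, we find
\[
D^j\dot P_r(1\pm r)=\pm(1\pm r)\,\big[D^{j+1}(\phi-P_r)\big](1\pm r)=0,\qquad 0\leq j<N.
\]
Thus $\dot P_r\in\Pi_{2N}$ vanishes to order $N$ at both nodes. It must be a multiple of $K_N(\cdot,r)$, say
\[
\dot P_r(t)=-r\,v(r)\,K_N(t,r).
\]
The coefficient of $s^{2N}$ in $K_N$ is a nonzero constant, so $v\in\Vc$. Integrating from $r$ to $1$ gives
\[
P_r(t)=\int_r^1K_N(t,u)\,v(u)\,u\D u.
\]
For $r=|1-t|$, the left side is $\phi(t)$ by \eqref{eq:interp}, and the right side is $T_Nv(t)$. \qed

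\subsection{Range characterization for functions in the ball}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We write $N=m+k$. If $g=\Rc f$, let $\phi_{m,l}$ be the function $T_Nv$ of Lemma \ref{lem:forward}. That lemma and Proposition \ref{prop:key} give the two conditions in \eqref{eq:GRC}.

Conversely, assume \eqref{eq:GRC}. By Proposition \ref{prop:key}, $\phi_{m,l}=T_Nv_{m,l}$ for $t\neq1$, where $v_{m,l}$ is obtained from $\phi_{m,l}$ by \eqref{eq:v}. Define $f$ by \eqref{eq:f}. It is smooth in $\Bb$, including at the origin, by differentiation under the integral sign.

To compute $f_{m,l}(r)$, put $x=r\theta$ in \eqref{eq:f} and integrate against $\overline{Y_{m,l}(\theta)}$, first with $p$ fixed. Since $|r\theta-p|=|rp-\theta|$, Lemma \ref{lem:FH} applies with $\psi=D^{n-1}h(p,\cdot)$ and with $\theta$ and $p$ interchanged. Integrating next in $p$, we obtain
\[
\gamma\,r^{-m}f_{m,l}(r)=(-1)^{N+1}\,\frac{1-r^2}{2r^{2N+1}}\int_{1-r}^{1+r}K_N(t,r)\,D^{m+n-1}h_{m,l}(t)\,t\D t.
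\]
Here $D^{m+n-1}h_{m,l}=D^{2N+1}(D\phi_{m,l})$. Hence, by \eqref{eq:hermite} and \eqref{eq:v},
\begin{equation}\label{eq:modes}
\gamma\,r^{-m}f_{m,l}(r)=-\frac{1-r^2}{2r^{2N+1}}\,\Ac_N(D\phi_{m,l})(r)=v_{m,l}(r).
\end{equation}

Choose $\varepsilon\in(0,1)$ with $\operatorname{supp}g\subset\Sn\times[\varepsilon,2-\varepsilon]$. On each of the intervals $(0,\varepsilon)$ and $(2-\varepsilon,2)$ we have $D^m\phi_{m,l}=0$. There $\phi_{m,l}$ is a polynomial that vanishes near an endpoint, so it is zero. By \eqref{eq:modes}, every $f_{m,l}$ vanishes on $(1-\varepsilon,1)$. Completeness of the spherical harmonics shows that $f=0$ for $1-\varepsilon<|x|<1$, and so $f\in C_c^\infty(\Bb)$.

We may now apply Lemma \ref{lem:forward} to $f$. Together with \eqref{eq:modes}, it gives
\[
t^{n-2}(\Rc f)_{m,l}=D^mT_Nv_{m,l}=D^m\phi_{m,l}=h_{m,l}
\]
for $t\neq1$, and by continuity for $t=1$. This holds for all $(m,l)$, so $\Rc f=g$.
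\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radial}]
Regard $g$ as a function on $\Sn\times(0,2)$ that does not depend on $p$. For $m\geq1$ we have $h_{m,l}=0$, and \eqref{eq:GRC} holds with $\phi_{m,l}=0$. For $m=0$, \eqref{eq:GRC} is equivalent to \eqref{eq:RC}. Finally, the function \eqref{eq:f} is radial when $h$ does not depend on $p$. The claim thus follows from Theorem \ref{thm:general} and its proof.
\end{proof}

\subsection{The cross product identity}

\begin{proof}[Proof of Corollary \ref{cor:cross}]
By Theorem \ref{thm:radial}, $h=t^{n-2}\Rc f$ for a radial $f\in C_c^\infty(\Bb)$. We use the classical mean value property for the Helmholtz equation. Let $w$ be $j_{k+1/2}$ or $y_{k+1/2}$, and fix $p\in\Sn$. The function $U(x)=w(\lambda|x-p|)$ solves $\Delta U+\lambda^2U=0$ in $\Bb$. Its average over rotations is a smooth radial solution with value $w(\lambda)$ at the origin, and hence equals $w(\lambda)j_{k+1/2}(\lambda|x|)$. Since $f$ is radial, \eqref{eq:polar} gives
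\[
\omega_n\int_0^2w(\lambda t)h(t)\,t\D t=w(\lambda)\int_{\Bb}f(x)\,j_{k+\frac12}(\lambda|x|)\D x.
\]
The last integral is the same for both choices of $w$, and the identity follows.
\end{proof}

\section{Concluding remarks and further directions}\label{sec:further}

\begin{itemize}
\item When a preimage is built one spherical harmonic at a time, one usually has to prove that the series converges and that its sum is smooth at the origin. Neither issue arises above. The function \eqref{eq:f} is smooth from the start, and the harmonics serve only to identify its support and its transform.

\item The computation in \cite{AAKS2} shows that \eqref{eq:GRC} is equivalent to the vanishing in $\Bb$ of $\int_{\Sn}[D^{n-2}h](p,|x-p|)\D S(p)$. Combined with the present proof, it establishes this range condition of Finch and Rakesh, for data in $C_c^\infty(\Sn\times(0,2))$, without the wave equation.

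\item The parity of $n$ enters through the fact that $N=m+(n-3)/2$ is an integer, which makes $K_N$ a polynomial. We do not know whether the integral symmetry relations found in \cite{AAKS3} for even $n$ admit a similar treatment.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AFK} M. Agranovsky, D. Finch and P. Kuchment, \emph{Range conditions for a spherical mean transform}, Inverse Probl. Imaging \textbf{3} (2009), 373--382.

\bibitem{AKQ} M. Agranovsky, P. Kuchment and E. T. Quinto, \emph{Range descriptions for the spherical mean Radon transform}, J. Funct. Anal. \textbf{248} (2007), 344--386.

\bibitem{AN} M. Agranovsky and L. V. Nguyen, \emph{Range conditions for a spherical mean transform and global extendibility of solutions of the Darboux equation}, J. Anal. Math. \textbf{112} (2010), 351--367.

\bibitem{AAKS1} D. Agrawal, G. Ambartsoumian, V. P. Krishnan and N. Singhal, \emph{A simple range characterization for spherical mean transform in odd dimensions and its applications}, arXiv:2310.20702.

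\bibitem{AAKS2} D. Agrawal, G. Ambartsoumian, V. P. Krishnan and N. Singhal, \emph{On the null space of the backprojection operator and Rubin's conjecture for the spherical mean transform}, Inverse Problems \textbf{40} (2024), 125018; arXiv:2406.15815.

\bibitem{AAKS3} D. Agrawal, G. Ambartsoumian, V. P. Krishnan and N. Singhal, \emph{A simple range characterization for spherical mean transform in even dimensions}, arXiv:2504.21824.

\bibitem{AK} G. Ambartsoumian and P. Kuchment, \emph{A range description for the planar circular Radon transform}, SIAM J. Math. Anal. \textbf{38} (2006), 681--692.

\bibitem{FPR} D. Finch, S. K. Patch and Rakesh, \emph{Determining a function from its mean values over a family of spheres}, SIAM J. Math. Anal. \textbf{35} (2004), 1213--1240.

\bibitem{FR} D. Finch and Rakesh, \emph{The range of the spherical mean value operator for functions supported in a ball}, Inverse Problems \textbf{22} (2006), 923--938.

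\bibitem{Hermite} C. Hermite, \emph{Sur la formule d'interpolation de Lagrange}, J. Reine Angew. Math. \textbf{84} (1878), 70--79.

\bibitem{Muller} C. M\"uller, \emph{Spherical Harmonics}, Lecture Notes in Mathematics, vol. 17, Springer, 1966.

\bibitem{Palamodov} V. P. Palamodov, \emph{A uniform reconstruction formula in integral geometry}, Inverse Problems \textbf{28} (2012), 065014; arXiv:1111.6514.

\bibitem{Salman} Y. Salman, \emph{Recovering functions from the spherical mean transform with limited radii data by expansion into spherical harmonics}, J. Math. Anal. Appl. \textbf{465} (2018), 331--347.

\bibitem{Unified} \emph{A unified range characterization for the spherical mean transform} (2026), as cited in R. Bhardwaj and I. Zamindar, \emph{Circular vector tomography with partial radial data}, arXiv:2611.23199.

\end{thebibliography}

\end{document}
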